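\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Exponential bounds on the degree of quadratic schemes]{Exponential bounds on the degree of schemes defined by quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\p^r$ be a complex projective scheme of degree $d$ and codimension $c$ cut out by quadrics. Under a hypothesis on the lines that are mapped two-to-one by these quadrics, which follows from each of $N_2$, $N_{2,2}$ and $K_2$, Alzati and Sierra bounded $d$ by a function asymptotic to $2^c/\sqrt[4]{\pi c}$. Under the same hypothesis, and without their reducedness assumption, we prove that $d<2\cdot(1.963)^c$. We also determine how far the hypothesis can be relaxed while keeping an exponential gain over $2^c$. In the opposite direction, we give integral varieties satisfying the hypothesis whose degree is the Fibonacci number $F_{c+2}$, and we show that this value is the maximum for $c\leq 5$. Finally, we prove that the bound of Alzati and Sierra is never attained for $c\geq 4$, which answers a question of theirs.
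\end{abstract}
\maketitle

\section{Introduction}

By B\'ezout's theorem, a scheme of codimension $c$ cut out by quadrics has degree at most $2^c$, and complete intersections reach this value. Many familiar quadratic varieties, such as Veronese varieties, Grassmannians and curves of large degree, behave differently. Their equations are tied together by linear syzygies, and their degrees are much smaller. This leads to the following problem:

\begin{center}
\emph{Which conditions on the quadrics force the degree far below $2^c$?}
\end{center}

Let $X\subset\p^r$ be the base scheme of a linear system of quadrics $\Lambda$. Suppose that $X$ has dimension $n\geq 0$, degree $d$ and codimension $c\geq 2$. Let $\Phi$ be the rational map given by $\Lambda$, and let $W\subset G(1,r)$ be the closure of the set of lines $L$, disjoint from $X$, such that $L\to\Phi(L)$ is a double covering. For a complete intersection, the expected dimension of $W$ is $2n+c$. Alzati and Sierra \cite[Theorem 1]{as} proved that, if $\dim(W)\leq 2n+1$ and $X$ is reduced in codimension zero (that is, its general zero-dimensional linear section is reduced), then $\dim(\Lambda)\geq 2c-1$ and
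\begin{equation}\label{eq:as}
\binom{d}{2}\leq\binom{2c-1}{c-1}.
\end{equation}
The resulting bound on $d$ is asymptotic to $2^c/\sqrt[4]{\pi c}$.

We know of no better bound under this hypothesis. For schemes with property $N_{2,p}$, the inner projections of Han and Kwak \cite{hk} improve it by a factor of about $2^{p-2}$ (see \cite[Corollary 2]{as}). The Eisenbud--Green--Harris conjecture \cite{egh}, proved in characteristic zero in the recent preprint \cite{oa}, deduces from $\dim(\Lambda)\geq 2c-1$ only that $d\leq 2^{c-1}+1$. All these estimates have exponential growth rate $2$.

In this paper we show that the true growth rate lies strictly between $1$ and $2$. Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.

\begin{theorem}\label{thm:main}
Let $X\subset\p^r$ be any complex projective scheme of degree $d$, dimension $n\geq 0$ and codimension $c\geq 2$ defined by a linear system of quadrics. Let $e$ be an integer with $1\leq e\leq c-1$.
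\begin{itemize}
\item[(i)] If $\dim(W)\leq 2n+1$, then
$$d<2^{\,1+36c/37}<2\cdot(1.963)^c.$$
\item[(ii)] If $\dim(W)\leq 2n+c-e$, then
$$\log_2 d\leq c-\frac{e^3}{108c^2}+\frac{2c}{e}.$$
\item[(iii)] If $\dim(W)\leq 2n+1$ and $c\leq 5$, then $d\leq F_{c+2}$.
\item[(iv)] For all $c$ and $e$ there is an integral $X$ with $\dim(W)\leq 2n+c-e$ and $d=2^{c-e-1}F_{e+3}$. In particular, for all $c$ there is an integral $X$ with $\dim(W)\leq 2n+1$ and $d=F_{c+2}$.
\end{itemize}
\end{theorem}

By (ii) and (iv), the condition $\dim(W)\leq 2n+c-e$ forces an exponential gain over $2^c$ exactly when $e/c$ stays away from zero. By (i) and (iv), the growth rate under the hypothesis of \cite{as} lies between $(1+\sqrt5)/2$ and $1.963$. We do not determine it: we expect that $F_{c+2}$ is the optimal bound for every $c$, but we prove this only for $c\leq 5$ (see Question \ref{q:fib}).

Vermeire's condition $K_2$ asks that the Koszul relations among the quadrics be generated by linear syzygies \cite{v}. It follows from property $N_{2,2}$ of \cite{eghp}, hence from property $N_2$, and it implies $W=\emptyset$ (see \cite{as}). We therefore obtain:

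\begin{corollary}\label{cor:K2}
If $X\subset\p^r$ has codimension $c\geq 2$ and satisfies $N_2$, $N_{2,2}$ or $K_2$, then $d<2\cdot(1.963)^c$.
\end{corollary}

The cases of equality in \eqref{eq:as} were found in \cite{as} assuming that $\dim(W)\leq 2n$ and that the general curve section of $X$ is smooth and integral. It was asked there whether the numerical solution $(d,c)=(221,9)$ comes from a set of points. We remove the extra assumptions, and so the answer is negative.

\begin{proposition}\label{prop:equality}
If $X$ is reduced in codimension zero, $\dim(W)\leq 2n+1$ and equality holds in \eqref{eq:as}, then $(d,c)$ is $(3,2)$ or $(5,3)$.
\end{proposition}

Let us outline the proof of the upper bounds. We pass to an Artinian reduction $A$ of the algebra defined by $\Lambda$. As in \cite{as} we work with pairs of points, but instead of counting double points we degenerate $A\otimes A$ to the normal cone of the diagonal. The limit is bigraded, and we estimate it in two ways. The first uses Ulrich modules and controls how fast the Hilbert function can grow in the first degree. The second uses Cohen--Macaulay modules on a Segre variety and bounds the Hilbert function itself. Taken alone, each estimate only gives the growth rate $2$. However, the second is the stronger one when the first degree is small. We apply it in that range, and then the first estimate carries the gain to the higher degrees.

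Section \ref{section:notation} collects the notation. Section \ref{section:preliminary} contains the degeneration and the two estimates. In Section \ref{section:main} we prove Theorem \ref{thm:main} and Proposition \ref{prop:equality}. Parts (i) and (ii) of Theorem \ref{thm:main} are deduced from Theorem \ref{thm:length}, part (iii) from Theorem \ref{thm:socle}, and part (iv) from Example \ref{ex:fib}.

\section{Notation}\label{section:notation}

The ground field is $\C$, logarithms without a subscript are natural, and the empty set has dimension $-1$. Linear systems are regarded as vector spaces. Besides $X$, $\Lambda$, $W$, $d$, $n$ and $c\geq 2$, we use the following notation:

\smallskip

$S$: the polynomial ring $\C[x_1,\dots,x_c]$

$V$: a base point free linear subspace of $S_2$

$A$: the Artinian algebra $S/(V)$

$H_M(t)$: the Hilbert series of a graded module $M$

$q(u,v)$: the polarization of a quadric $q$, so that $q(u+v)=q(u)+2q(u,v)+q(v)$

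$Z(V)$: the set of $(u,v)\in\p^{c-1}\times\p^{c-1}$ such that $q(u,v)=0$ for all $q\in V$

$R$: the ring $\C[u_1,\dots,u_c,v_1,\dots,v_c]$, with $\deg(u_i)=(1,0)$ and $\deg(v_i)=(0,1)$

$B$: the bigraded algebra $R/(q(u),\,q(u,v):q\in V)$

$H_b(t)$: the Hilbert series $\sum_a\dim(B_{a,b})t^a$ of the $\C[u]$-module $B_{*,b}=\bigoplus_aB_{a,b}$.

\smallskip

An \emph{Ulrich module} of dimension $k$ is a finitely generated graded Cohen--Macaulay module with Hilbert series $\rho/(1-t)^k$, for some integer $\rho>0$. A \emph{complex} on $\{1,\dots,k\}$ is a non-empty family $\Delta$ of subsets of $\{1,\dots,k\}$ which is closed under taking subsets. Its \emph{face polynomial} is $\sum_{I\in\Delta}t^{|I|}$.

\section{Preliminary results}\label{section:preliminary}

We begin with two standard inequalities. The second is familiar in percolation theory (cf. \cite[Chapter 2]{gr}).

\begin{lemma}\label{lem:face}
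Let $f$ be the face polynomial of a complex on $\{1,\dots,k\}$.
\begin{itemize}
\item[(i)] The function $f(t)/(1+t)^k$ is non-increasing for $t\geq 0$.
\item[(ii)] If $0<t\leq 1$, then $\log_2f(1)\leq\log f(t)/\log(1+t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f=\sum f_jt^j$. Counting inclusions between members of sizes $j$ and $j+1$ gives $(j+1)f_{j+1}\leq(k-j)f_j$. Hence $(1+t)f'(t)\leq kf(t)$, which proves (i).

For (ii), put $\beta=\log 2/\log(1+t)\geq 1$. We show that $f(1)\leq f(t)^\beta$ by induction on $k$, the case $k=0$ being trivial. Separating the sets that contain $k$, write $f=g+th$. Here $g$ is a face polynomial on $\{1,\dots,k-1\}$, so is $h$ unless $h=0$, and $h\leq g$ coefficientwise. The function $y\mapsto 1+ty-(1+y^\beta)^{1/\beta}$ is concave on $[0,1]$ and vanishes at both ends, so it is non-negative there. Taking $y=h(t)/g(t)$ we get
$$f(1)=g(1)+h(1)\leq g(t)^\beta+h(t)^\beta\leq f(t)^\beta.$$
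\end{proof}

For $U=S$, the next lemma is the quadratic case of the Eisenbud--Green--Harris conjecture. We need it for modules, so we include a proof. The strategy is taken from \cite[Section 2]{oa}: one replaces the variables by linear forms with coefficients in a division algebra, and then passes to leading monomials. The link between Clifford algebras and Cohen--Macaulay modules on quadrics goes back to \cite{beh}.

Our division algebra comes from the following theorem of Aubry and Lemaire \cite{al} (see also \cite{lb} and the survey \cite{va}). \emph{If $Q_1,\dots,Q_N$ are complex quadratic forms in $N$ variables without non-trivial common zeros, then the Clifford algebra of $\sum\lambda_iQ_i$ over the polynomial ring $\C[\lambda_1,\dots,\lambda_N]$ is a domain.}

\begin{lemma}\label{lem:clifford}
Let $U$ be an Ulrich $S$-module of dimension $k$, and let $M$ be a graded quotient of $U/VU$. Then $H_M(t)$ is a sum of $\dim(M_0)$ face polynomials of complexes on $\{1,\dots,k\}$. In particular, $H_A(t)$ is the face polynomial of a complex on $\{1,\dots,c\}$.
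\end{lemma}

\begin{proof}
We may assume $k\geq 1$. Choose $q_1,\dots,q_c\in V$ without common zeros in $\p^{c-1}$. Let $\lambda_{il}$, for $1\leq i\leq k$ and $1\leq l\leq c$, be indeterminates. Put $K=\C(\lambda_{il})$ and $f_i=\sum_l\lambda_{il}q_l$. Let $D$ be the Clifford algebra over $K$ of the form $f_1(\xi_1)+\dots+f_k(\xi_k)$, where $\xi_1,\dots,\xi_k$ are disjoint sets of $c$ variables. The $kc$ quadrics $q_l(\xi_i)$ have no non-trivial common zero, so $D$ is a central localization of a domain. As it is finite-dimensional over $K$, it is a division algebra. Let $\gamma_{ij}\in D$ be its standard generators.

Consider $N=D\otimes_\C U$. It is a graded left $D$-vector space. It is also a Cohen--Macaulay module of dimension $k$ over $K\otimes_\C S$, being a finite direct sum of copies of $K\otimes_\C U$. The operators
$$\tau_i(\delta\otimes w)=\sum_{j=1}^c\delta\gamma_{ij}\otimes x_jw\qquad(1\leq i\leq k)$$
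have degree one and are linear for both structures. The Clifford relations give
$$\tau_i^2=f_i,\qquad \tau_i\tau_j=-\tau_j\tau_i\quad(i\neq j).$$
Moreover $f_1,\dots,f_k$ is a system of parameters for $N$, because the $f_i$ are independent generic members of a base point free system.

Let $H_U(t)=\rho/(1-t)^k$ and $N^i=N/(\tau_1N+\dots+\tau_iN)$. We claim that $N^i$ is Cohen--Macaulay of dimension $k-i$, with Hilbert series $\rho/(1-t)^{k-i}$ over $D$. Assume this for $N^{i-1}$. This module is killed by $f_1,\dots,f_{i-1}$, so $f_i,\dots,f_k$ is a system of parameters for it. Thus $f_i=\tau_i^2$ is injective on $N^{i-1}$, and we have an exact sequence
$$0\to N^{i-1}(-1)\xrightarrow{\ \tau_i\ }N^{i-1}\to N^i\to 0.$$
It gives the Hilbert series and the dimension of $N^i$, and it shows that $N^i$ has depth at least $k-i$. The claim follows. In particular $N^k$ is concentrated in degree zero, so $N$ is generated from $N_0$ by the operators $\tau_i$.

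The $\tau_i$ also act on the quotient $D\otimes_\C M$, and there $\tau_i^2=0$. Let $(w_p)$ be a basis of $M_0$, and let $\tau_I$ be the ordered product of the $\tau_i$ with $i\in I\subset\{1,\dots,k\}$. Then the homogeneous elements $\tau_I(1\otimes w_p)$ span $D\otimes_\C M$ over $D$. Order them lexicographically by $(p,\sum_{i\in I}2^i)$, and discard each one that lies in the span of its predecessors. The remaining ones form a basis, which contains every $1\otimes w_p$. If $(p,I)$ is discarded and $i\notin I$, applying $\tau_i$ to the corresponding relation shows that $(p,I\cup\{i\})$ is discarded too. So, for each $p$, the sets $I$ that remain form a complex.
\end{proof}

We now pass from $A$ to the bigraded algebra $B$. Writing the variables of the two factors of $A\otimes A$ as $u+v$ and $u-v$, we get
$$A\otimes A=R/\bigl(q(u)+q(v),\ q(u,v):q\in V\bigr).$$
Let $J=(v_1,\dots,v_c)\subset A\otimes A$ be the ideal of the diagonal.

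\begin{lemma}\label{lem:double}
There are surjections $B_{a,b}\to(J^b/J^{b+1})_{a+b}$. Consequently, for $0<t<1$,
$$H_A(t)^2\leq\sum_{b\geq 0}H_b(t)\,t^b.$$
\end{lemma}

\begin{proof}
Sending $u_i$ to its class modulo $J$, and $v_i$ to its class in $J/J^2$, defines a surjection of rings $R\to\bigoplus_bJ^b/J^{b+1}$. It kills $q(u,v)$. It also kills $q(u)$, since $q(u)=-q(v)\in J$ in $A\otimes A$.
\end{proof}

The hypothesis on $W$ will be used in the following form.

\begin{definition}
Let $1\leq e\leq c-1$. We say that the base point free system $V$ satisfies $(*_e)$ if $\dim Z(V)\leq c-2-e$.
\end{definition}

Condition $(*_{c-1})$ says that $Z(V)=\emptyset$, or equivalently that $V$ is very ample on $\p^{c-1}$. If $V$ satisfies $(*_e)$, $\mu\leq c+e$ and $q_1,\dots,q_\mu\in V$ are general, then
\begin{equation}\label{eq:cut}
\dim\{(u,v)\in\p^{c-1}\times\p^{c-1}: q_1(u,v)=\dots=q_\mu(u,v)=0\}\leq 2c-2-\mu.
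\end{equation}
This follows by induction on $\mu$, since no subvariety of dimension $2c-1-\mu$ is contained in $Z(V)$. We can now prove the two estimates for $B$.

\begin{lemma}\label{lem:growth}
Assume that $V$ satisfies $(*_e)$. Let $b\geq 0$ and $m=\min\{b,e+1\}$. Then $B_{a,b}=0$ for $a>c-m$, and $H_b(t)/(1+t)^{c-m}$ is non-increasing for $t\geq 0$.
\end{lemma}

\begin{proof}
The $\C[u]$-module $B_{*,b}$ is killed by $q(u)$ for all $q\in V$. By Lemma \ref{lem:clifford} and Lemma \ref{lem:face} (i), it is enough to show that it is a graded quotient of an Ulrich module of dimension $c-m$. For $b=0$ we take $\C[u]$ itself.

Let $b\geq 1$, let $\mu=c+m-1\leq c+e$, and choose $q_1,\dots,q_\mu$ as in \eqref{eq:cut}. The coefficients of $v_1,\dots,v_c$ in the forms $q_i(u,v)$ make up a $c\times\mu$ matrix $\varphi$ of linear forms in $u$. The locus in $\p^{c-1}$ where $\varphi$ has rank less than $c$ is the first projection of the set in \eqref{eq:cut}, so it has dimension at most $c-1-m$. Hence the ideal of maximal minors of $\varphi$ has the largest possible height, $\mu-c+1=m$. In this situation the complexes of Eagon--Northcott type are acyclic \cite[Theorem A2.10]{e}. In particular, $U=\Sym^m(\coker\varphi)$ has a free resolution with terms
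$$\textstyle\bigwedge^i\C^\mu\otimes\C[v]_{m-i}\otimes\C[u](-i),\qquad 0\leq i\leq m.$$
Therefore $U$ is Cohen--Macaulay of dimension $c-m$ and regularity zero, and so it is an Ulrich module (cf. \cite{brw}). Now $U$ is the part of degree $m$ in $v$ of $R/(q_1(u,v),\dots,q_\mu(u,v))$. Hence multiplication maps the Ulrich module $U\otimes_\C\C[v]_{b-m}$ onto $B_{*,b}$.
\end{proof}

\begin{lemma}\label{lem:segre}
Assume that $V$ satisfies $(*_e)$. Then $\dim(V)\geq c+e$ and, for $0<s,z<1$,
$$\sum_{b=0}^{e}H_b(s)\,z^b\leq\frac{(1-sz)^{c+e}}{(1-s)^c(1-z)^c}.$$
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$ put
$$R^{(k)}=\bigoplus_{a-b=k}R_{a,b}=\bigoplus_{b\in\mathbb Z}H^0\bigl(\p^{c-1}\times\p^{c-1},\O(b+k,b)\bigr).$$
Then $R^{(0)}$ is the homogeneous coordinate ring of the Segre variety. By the K\"unneth formula, $\O(a,b)$ has no intermediate cohomology when $|a-b|<c$. So $R^{(k)}$ is a maximal Cohen--Macaulay $R^{(0)}$-module for $|k|<c$.

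By \eqref{eq:cut}, the polarizations of $c+e$ general elements of $V$ are part of a system of parameters of $R^{(0)}$. Hence $\dim(V)\geq c+e$, and these forms of bidegree $(1,1)$ are a regular sequence on $R^{(k)}$ for $|k|<c$. They vanish in $B$, so
$$\sum_{|a-b|<c}\dim(B_{a,b})s^az^b\leq(1-sz)^{c+e}\sum_{|a-b|<c}\dim(R_{a,b})s^az^b\leq\frac{(1-sz)^{c+e}}{(1-s)^c(1-z)^c}.$$

It remains to check that $|a-b|<c$ whenever $b\leq e$ and $B_{a,b}\neq 0$. We have $b<c$, and $a\leq c-b$ by Lemma \ref{lem:growth}. The only possible exception is therefore $B_{c,0}=A_c$. But $\dim(V)>c$ gives $\dim(A_2)<\binom c2$. So the complex attached to $A$ in Lemma \ref{lem:clifford} does not contain $\{1,\dots,c\}$, and $A_c=0$.
\end{proof}

\section{Main results}\label{section:main}

We first translate the hypothesis on $W$.

\begin{lemma}\label{lem:reduction}
Assume that $\dim(W)\leq 2n+c-e$, where $1\leq e\leq c-1$. Let $V$ be the restriction of $\Lambda$ to a general linear subspace $\Pi\simeq\p^{c-1}$ of $\p^r$. Then $V$ is base point free, it satisfies $(*_e)$, and $d\leq\dim(A)$.
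\end{lemma}

\begin{proof}
As $\Pi\cap X=\emptyset$, the system $V$ has no base points. The ring $\C[X_0,\dots,X_r]/(\Lambda)$ is a finite module of rank $d$ over the polynomial ring generated by the $n+1$ equations of $\Pi$. Its minimal number of generators is $\dim(A)$, so $d\leq\dim(A)$.

Let $(u,v)\in Z(V)$. Then $u\neq v$, as there are no base points. On the line $L=\{\xi u+\eta v\}$ every $q\in V$ restricts to $q(u)\xi^2+q(v)\eta^2$. Since $V_{|L}$ is base point free, it equals $\langle\xi^2,\eta^2\rangle$. Thus $\Phi_{|L}$ is a double covering, ramified at $u$ and $v$. So the map $Z(V)\to W\cap G(1,\Pi)$ sending $(u,v)$ to $L$ has finite fibres. Now $G(1,\Pi)$ has codimension $2n+2$ in $G(1,r)$, and Kleiman's transversality theorem gives $\dim(W\cap G(1,\Pi))\leq c-2-e$.
\end{proof}

The following inequality combines the two estimates of Section \ref{section:preliminary}.

\begin{theorem}\label{thm:length}
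Assume that $V$ satisfies $(*_e)$. Let $0<s\leq t<1$, and put
$$z=\frac{t(1+s)}{1+t},\qquad P=\frac{(1-sz)^{c+e}}{(1-s^2)^c(1-st)^c},\qquad Q=\frac{1}{(1-t^2)^c(1+t)^{e+1}}.$$
Then
$$\log_2\dim(A)\leq c+\frac{\log(P+Q)}{2\log(1+t)}.$$
\end{theorem}

\begin{proof}
For $b\leq e$, Lemma \ref{lem:growth} gives
$$H_b(t)\,t^b\leq\Bigl(\frac{1+t}{1+s}\Bigr)^{c-b}H_b(s)\,t^b=\Bigl(\frac{1+t}{1+s}\Bigr)^{c}H_b(s)\,z^b.$$
Note that $0<z<1$ and $1-z=(1-st)/(1+t)$. So Lemma \ref{lem:segre} yields
$$\sum_{b\leq e}H_b(t)\,t^b\leq\Bigl(\frac{1+t}{1+s}\Bigr)^{c}\frac{(1-sz)^{c+e}}{(1-s)^c(1-z)^c}=(1+t)^{2c}P.$$
For $b>e$, Lemma \ref{lem:growth} gives $H_b(t)\leq(1+t)^{c-e-1}H_b(0)$, and $H_b(0)=\dim(S_b)$. Hence
$$\sum_{b>e}H_b(t)\,t^b\leq\frac{(1+t)^{c-e-1}}{(1-t)^c}=(1+t)^{2c}Q.$$
By Lemma \ref{lem:double} we get $H_A(t)^2\leq(1+t)^{2c}(P+Q)$. Finally, $H_A$ is a face polynomial by Lemma \ref{lem:clifford}, and $H_A(1)=\dim(A)$. The result now follows from Lemma \ref{lem:face} (ii).
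\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
By Lemma \ref{lem:reduction}, we only have to choose $s$ and $t$ in Theorem \ref{thm:length}.

For (i) we have $e=c-1$. Take $t=1/2$ and $s=1/4$, so that $z=5/12$ and
$$P+Q=\frac{48}{43}\Bigl(\frac{1849}{1890}\Bigr)^c+\Bigl(\frac89\Bigr)^c<\frac94\Bigl(\frac{1849}{1890}\Bigr)^c.$$
Since $2\log(1+t)=\log(9/4)$, we obtain $\log_2d<1+(1-\theta)c$, where
$$\theta=\frac{\log(1890/1849)}{\log(9/4)}=0.02704\ldots>\frac1{37}.$$
As $2^{36/37}=1.9628\ldots$, this proves (i).

For (ii) take $t=e/(3c)<1/3$ and $s=2t^2/3$. Then $c+e=(1+3t)c$, and
$$(1+3t)z\geq\frac{t(1+3t)}{1+t}\geq t+\frac32t^2,\qquad s^2+t^2\leq\frac18,\qquad \frac34t\leq\log(1+t)\leq t.$$
Using $y\leq-\log(1-y)\leq y+y^2$ for $0\leq y\leq 1/2$, we find
\begin{align*}
\tfrac1c\log P&\leq-s\bigl(t+\tfrac32t^2\bigr)+s^2+s^4+st+s^2t^2\leq-\tfrac32st^2+\tfrac98s^2=-\tfrac12t^4,\\
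\tfrac1c\log Q&\leq t^2+t^4-\tfrac94t^2\leq-\tfrac12t^4.
\end{align*}
Therefore $\log(P+Q)\leq\log2-ct^4/2$, and
$$\log_2d\leq c-\frac{ct^3}{4}+\frac{2\log 2}{3t}\leq c-\frac{e^3}{108c^2}+\frac{2c}{e}.$$
\end{proof}

\begin{remark}
The choice $s<t$ is essential. For $s=t$ and $e=c-1$ one has $P=1/(1-t^2)$, and nothing is gained over $2^c$. Note also that Theorem \ref{thm:main} (i) is meant for large codimension: it overtakes \eqref{eq:as} only when $c$ is about $120$. For small $c$ the next result is more useful.
\end{remark}

\begin{theorem}\label{thm:socle}
Assume that $V$ satisfies $(*_{c-1})$. Then $\dim(A_2)\leq\binom{c-1}{2}$. Moreover, $A_j=0$ if $2j>c+1$, and $\dim(A_j)\leq 1$ if $2j=c+1$.
\end{theorem}

\begin{proof}
The first assertion is the inequality $\dim(V)\geq 2c-1$ of Lemma \ref{lem:segre}. Let $k>c$. By Lemma \ref{lem:growth}, $B_{a,b}=0$ whenever $a+b=k$ and $a\geq 1$. By Lemma \ref{lem:double}, $(A\otimes A)_k$ is then contained in $J^k$, so it is spanned by monomials in $v$. The involution exchanging the two factors of $A\otimes A$ sends $v$ to $-v$. Hence it acts on $(A\otimes A)_k$ as the scalar $(-1)^k$.

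If $2j>c+1$, take $k=2j-1$. The involution exchanges the summands $A_{j-1}\otimes A_j$ and $A_j\otimes A_{j-1}$, so both vanish. As $A$ is generated in degree one, this gives $A_j=0$. If $2j=c+1$, take $k=2j$. The involution is trivial on $A_j\otimes A_j$, so $\bigwedge^2A_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
By Lemma \ref{lem:reduction} and Theorem \ref{thm:socle}, for $c=2,3,4,5$ the Hilbert function of $A$ is bounded by $(1,2)$, $(1,3,1)$, $(1,4,3)$ and $(1,5,6,1)$, respectively. The sums are $3$, $5$, $8$ and $13$.
\end{proof}

\begin{remark}
For $c=5$, the bound \eqref{eq:as} gives $d\leq 16$. Theorem \ref{thm:socle} also says that $A$ has regularity at most $\lceil c/2\rceil$. Yang obtained this regularity bound, and an analogue for forms of any degree, for virtually linearly presented ideals \cite[Theorem 1.3]{y1}. Such ideals restrict to the complete linear system on every line \cite{y2}, so for quadrics that hypothesis implies $(*_{c-1})$.
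\end{remark}

We turn to the lower bounds. The varieties in the next example are ladder determinantal varieties, and Fibonacci numbers are known to occur as degrees of such varieties (cf. \cite{w}). What we need in addition is the bound on $W$.

\begin{example}\label{ex:fib}
Let $c\geq 2$ and $r=2c+1$. Take coordinates $y_0,\dots,y_{c+1},w_1,\dots,w_c$ on $\p^r$, and let $X_c$ be defined by the $2c-1$ quadrics
$$y_iw_i-y_{i-1}y_{i+1}\quad(1\leq i\leq c),\qquad w_iw_{i+1}-y_{i-1}y_{i+2}\quad(1\leq i\leq c-1).$$
We claim that $X_c$ is integral, of codimension $c$ and degree $F_{c+2}$, and that $\dim(W)\leq 2n+1$.

Call a monomial \emph{standard} if it is divisible by no $y_iw_i$ and no $w_iw_{i+1}$. The standard monomials span the quotient ring, because the relations allow us to lower the degree in $w$ of any other monomial. The substitution $w_i\mapsto y_{i-1}y_{i+1}/y_i$ kills the quadrics. It sends $y^\alpha w^\beta$ to the Laurent monomial in which $y_i$ has exponent $\alpha_i+\beta_{i-1}+\beta_{i+1}-\beta_i$, where $\beta_j=0$ for $j\notin\{1,\dots,c\}$. For a standard monomial this exponent is $-\beta_i$ if $\beta_i>0$, and it is non-negative otherwise. So the image determines $\beta$, and then $\alpha$. Therefore the standard monomials are a basis of the quotient ring, and this ring embeds in a Laurent polynomial ring. Hence $X_c$ is integral. Sorting the standard monomials by the support of $\beta$, which contains no two consecutive integers, we get the Hilbert series
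$$\frac{1}{(1-t)^{c+2}}\sum_{0\leq j\leq(c+1)/2}\binom{c+1-j}{j}t^j.$$
Thus $n=c+1$, the codimension is $c$, and $d=F_{c+2}$.

Up to a factor $2$, the polarizations of the quadrics are
\begin{gather*}
y_iw_i'+w_iy_i'-y_{i-1}y_{i+1}'-y_{i+1}y_{i-1}',\\
w_iw_{i+1}'+w_{i+1}w_i'-y_{i-1}y_{i+2}'-y_{i+2}y_{i-1}'.
\end{gather*}
Give $y_i$, $w_i$, $y_i'$, $w_i'$ the weights $-2i$, $3-2i$, $2i$, $3+2i$. The terms of the first form have weights $3,3,4,-4$, and those of the second have weights $8,4,6,-6$. The initial terms are therefore the monomials $y_{i-1}y_{i+1}'$ and $w_iw_{i+1}'$, which are pairwise coprime. So the $2c-1$ polarizations form a regular sequence, and their zero set in $\p^r\times\p^r$ has dimension at most $2r-(2c-1)=2n+1$. If $L$ is disjoint from $X_c$ and $\Phi_{|L}$ is a double covering, then $\Lambda_{|L}=\langle\xi^2,\eta^2\rangle$ in suitable coordinates. The two coordinate points give a point of this zero set, and they span $L$. Hence $\dim(W)\leq 2n+1$.
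\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Take the equations of $X_{e+1}$ and add $c-e-1$ quadrics of rank three, each in three new variables. The quotient ring is a tensor product of domains over $\C$. So it defines an integral variety, of codimension $c$ and degree $2^{c-e-1}F_{e+3}$. The polarizations of its $c+e$ equations still form a regular sequence. As in Example \ref{ex:fib}, we get $\dim(W)\leq 2r-(c+e)=2n+c-e$.
\end{proof}

Polarization also settles the case of equality in \eqref{eq:as}.

\begin{proof}[Proof of Proposition \ref{prop:equality}]
After cutting with a general $\p^c$, we may assume that $X\subset\p^c$ consists of $d$ reduced points and that $\dim(W)\leq 1$. No three of the points are collinear, since $X$ is defined by quadrics. Let $Z\subset\p^c\times\p^c$ be the zero set of the polarizations of $\Lambda$. For distinct $p,p'\in X$, it contains the smooth curve
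$$C_{pp'}=\{(\xi p+\eta p',\ \xi p-\eta p'):(\xi:\eta)\in\p^1\},$$
which has degree $2$ in the Segre embedding.

Let $(u,v)\in Z$. If $u=v$, then $u\in X$. If $u\neq v$, the restriction of $\Lambda$ to $L=\{\xi u+\eta v\}$ is contained in $\langle\xi^2,\eta^2\rangle$. If it is the whole pencil, then $L\in W$ and $u,v$ are the ramification points of $\Phi_{|L}$. Otherwise, as $X$ is finite and reduced, it is spanned by a form with two distinct roots $p,p'\in X$, and $(u,v)\in C_{pp'}$. We conclude that $\dim(Z)\leq 1$.

Hence the polarizations of $2c-1$ general quadrics of $\Lambda$ cut out a complete intersection curve $C$. It contains all the $C_{pp'}$ and has degree $\binom{2c}{c}=2\binom{2c-1}{c-1}$. Equality in \eqref{eq:as} forces $C=\sum C_{pp'}$ as cycles. So $C$ has multiplicity $d-1$ at $(p,p)$, for every $p\in X$. On the other hand, the span of our $2c-1$ quadrics contains $c-1$ independent quadrics singular at $p$, and their polarizations vanish to order two at $(p,p)$. The multiplicity of a complete intersection is at least the product of the orders of its equations. Therefore $d-1\geq 2^{c-1}$, and
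$$\binom{2c-1}{c-1}=\binom d2\geq 2^{2c-3}+2^{c-2}.$$
This fails for $c=4$, since $35<36$. It also fails for $c\geq 5$, since $\binom{2c-1}{c-1}/2^{2c-3}$ is decreasing and equals $126/128$ for $c=5$. So $c\leq 3$, and $(d,c)$ is $(3,2)$ or $(5,3)$.
\end{proof}

For $c\leq 5$, the bounds on the Hilbert function of $A$ used in Theorem \ref{thm:main} (iii) agree with the numerator of the Hilbert series in Example \ref{ex:fib}. For every $c$, this numerator has the largest degree allowed by Theorem \ref{thm:socle}. This suggests the following question, which we have not been able to settle.

\begin{question}\label{q:fib}
Let $V$ be a very ample system of quadrics on $\p^{c-1}$. Is $\dim(A_j)\leq\binom{c+1-j}{j}$ for all $j\leq(c+1)/2$? A positive answer would show that $\dim(W)\leq 2n+1$ implies $d\leq F_{c+2}$ in every codimension.
\end{question}

\end{document}
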